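\documentclass[a4paper]{amsart}
\usepackage{amssymb, mathrsfs}
\usepackage{parskip}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\Qbar}{\overline{\bQ}}
\newcommand{\sX}{\mathscr{X}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\an}{\mathrm{an}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Per}{Per}

\newtheoremstyle{numberfirst}{}{}{\itshape}{}{\bfseries}{}{ }
  {\thmnumber{#2.\hspace{1.5mm}}\thmname{#1}.}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{subsection}
\theoremstyle{numberfirst}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}

\title{Hilbert irreducibility at periodic and preperiodic points}
\author{Claude}
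\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dvornicich and Zannier proved a form of Hilbert's irreducibility theorem in which the variable is
specialized at roots of unity. We prove its dynamical analogue for the periodic points of any
polarized endomorphism that lifts Frobenius, in any dimension. The fibers of a finite cover over
the periodic points are irreducible outside a proper closed subset, unless the cover splits on a
cover to which an iterate of the endomorphism lifts. This holds over all nilpotent extensions, of
finite class, of fields with bounded local degree, and over such fields the criterion is also
necessary. For polynomials $z^q+c$ of prime power degree, such as $z^2+1$ and $z^2-1$, we also
treat the preperiodic points.
\end{abstract}

\maketitle

\section{}
\label{sec-intro}

Let $q>1$ be a power of a prime $p$, let $c$ be a rational number whose denominator is prime to
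$p$, and put $f(z)=z^q+c$. Write $\Per(f)\subset\Qbar$ for the set of periodic points of $f$. The
grand orbit of $0$ is the set of all $b\in\Qbar$ such that $f^i(b)=f^j(0)$ for some $i,j\geq 0$.

Let $k$ be a number field, and let $F\in k[z,y]$ be absolutely irreducible and of positive degree
in $y$. By a branch point of $F$ we mean a number $b\in\Qbar$ over which the extension of
$\Qbar(z)$ defined by $F$ is ramified.

We will prove the following:

\begin{theorem*}
Suppose that no branch point of $F$ lies in the grand orbit of $0$. Then $F(x,y)$ is irreducible
over $k(\Per(f))$ for all but finitely many periodic points $x$. If moreover $f$ has no non-zero
periodic point in $p\bZ_{(p)}$, then $F(x,y)$ is irreducible over $k(\Per(f),x)$ for all but
finitely many preperiodic points $x$.
\end{theorem*}

Some condition on $F$ is needed, since $f(y)-x$ has a root in $\bQ(x)$ whenever $x$ is periodic.
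For periodic points we will find the exact condition. We will do so for lifts of Frobenius on
varieties of any dimension, and over fields much larger than $k(\Per(f))$. That is our main
result, and it is stated in section~\ref{sec-statement}.

When $c=0$, the non-zero preperiodic points are the roots of unity, and the theorem is a case of the
cyclotomic irreducibility theorem of Dvornicich and Zannier~\cite{DZ}. We know of no earlier result
of this kind for a map that does not come from an algebraic group. Previous work is discussed
in~\ref{subsec-earlier}, and the cases we leave open in~\ref{subsec-open}.

\section{Background on Frobenius lifts}

The feature of roots of unity that we will use is that a Galois automorphism acts on them by an
algebraic formula. In this section we recall why the same is true of the periodic points of a
Frobenius lift. We then carry out a parallel construction at the generic point.

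\subsection{Conventions}

We fix an embedding $\Qbar\subset\Qbar_p$ and write $|\cdot|$ for the resulting absolute value.
For a number field $k\subset\Qbar$, let $k_p$ be its closure, let $O\subset k$ be its valuation
ring, and let $\varpi\in O$ be a uniformizer. Let $I\subset D\subset\Gal(\Qbar/k)$ be the inertia
and decomposition groups. By Krasner's lemma, every finite extension of $k_p$ has the form $k'_p$
for some finite extension $k'$ of $k$.

Let $X$ be a smooth, projective, geometrically connected variety over $k$ of positive dimension.
A \emph{cover} of $X$ is a finite surjective morphism $Y\to X_{\Qbar}$ with $Y$ normal and
irreducible. Giving a cover is the same as giving a finite extension of $\Qbar(X)$. A cover $W$
\emph{dominates} $Y$ if there is a morphism $W\to Y$ over $X$. Since $X$ is normal, every fiber of
a cover of degree $n$ has at most $n$ points.

\subsection{Frobenius lifts}
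\label{subsec-lifts}

An endomorphism $f$ of $X$ is a \emph{Frobenius lift} if it extends to a smooth projective model
$\sX$ over $O$ in such a way that the following holds. On the special fiber, $f$ is the $q$-th power
Frobenius map, where $q>1$ is a power of the cardinality of $O/\varpi O$; and
$f^*\sL\cong\sL^{\otimes q}$ for some ample line bundle $\sL$ on $\sX$.

The basic examples are the maps
	$$
	(z_0^q+\varpi h_0:\dots:z_N^q+\varpi h_N)
	$$
on $\bP^N$, where the $h_i$ are arbitrary forms of degree $q$ over $O$. For the polynomial $f$ of
section~\ref{sec-intro}, we have $f^p(z)\equiv z^{q^p}\bmod p$, and so the iterate $f^p$ is a
Frobenius lift.

We say the pair $(k,f)$ is \emph{normalized} if $f$ is a Frobenius lift and $q$ equals the
cardinality of $O/\varpi O$. If some iterate of $f$ is a Frobenius lift, we can arrange this by
replacing $f$ with that iterate and enlarging $k$. If we then enlarge $k$ again, a further iterate
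restores the normalization. None of this changes the set $\Per(f)$ of periodic points.

The next lemma is well known; see Xie~\cite{Xie}, for example.

\begin{lemma}
\label{lem-periodic}
Let $f$ be a Frobenius lift. Then reduction is a bijection from the periodic points in
$X(\Qbar_p)$ to $\sX(\overline{\bF}_p)$. The periodic points are algebraic, Zariski dense, and
fixed by $I$. If $(k,f)$ is normalized and $\sigma\in D$ is a Frobenius element, then
$\sigma(x)=f(x)$ for all $x\in\Per(f)$.
\end{lemma}

\begin{proof}
For points $x,x'$ with the same reduction, let $d(x,x')<1$ be the maximum of $|h(x)-h(x')|$, where
$h$ runs over the local ring of $\sX$ at the reduction. Since $f^*h\equiv h^q\bmod\varpi$, we have
	$$
	d(f(x),f(x'))\leq\max\big(|\varpi|,\,d(x,x')^{q-1}\big)\cdot d(x,x').
	$$
So each residue class contains at most one periodic point. A residue class defined over $\bF_{q^m}$
has points over the corresponding unramified extension of $k_p$, by smoothness, and $f^m$ is a
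contraction on the set of these points. Hence it contains a periodic point.

It follows that each $f^m$ has only finitely many fixed points, which are therefore algebraic.
The periodic points are dense because their reductions are. Finally, if $x$ is periodic and
$\tau\in I$, then $\tau(x)$ and $x$ are periodic points with the same reduction, and in the
normalized case so are $\sigma(x)$ and $f(x)$.
\end{proof}

\subsection{The generic point}
\label{subsec-generic}

Let $f$ be a Frobenius lift. The special fiber of $\sX$ defines an absolute value $\xi_0$ on $k(X)$
extending that of $k$. Let $\sE$ be the completion. It has uniformizer $\varpi$, and $f^*$ extends
to an isometric endomorphism $\varphi$ of $\sE$ that lifts the $q$-th power map of the residue
field. By Hensel's lemma, $\varphi$ extends uniquely to such a lift on each unramified extension
of $\sE$, and hence on the maximal one $\sE^\ur$. Put
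	$$
	\sE^\sharp=\varinjlim\big(\sE^\ur\xrightarrow{\ \varphi\ }\sE^\ur
	\xrightarrow{\ \varphi\ }\cdots\big)=\bigcup_m\varphi^{-m}(\sE^\ur).
	$$
This field has uniformizer $\varpi$, its residue field is algebraically closed, and $\varphi$ acts
on it as an automorphism. (When $k_p=\bQ_p$ and $q=p$, its completion is the fraction field of a
ring of Witt vectors, and the evident point of $X(\sE^\sharp)$ is the canonical lift of a geometric
generic point of the special fiber, in the sense of Borger and Gurney~\cite{BG}, section~3.)

We will use two properties of $\sE^\sharp$.

(a) \emph{Every finite subset of $\sE^\sharp$ lies in a finite extension of $\sE$ that is mapped
into itself by $\varphi$.} Indeed, it lies in $\varphi^{-m}(\sE')$ for some $m$ and some finite
unramified extension $\sE'$ of $\sE$. This field is stable under $\varphi$ and has degree
$[\sE':\sE]\,q^{m\dim X}$ over $\sE$.

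(b) \emph{Let $\Omega\supset\sE$ be a complete discretely valued field with uniformizer $\varpi$ and
algebraically closed residue field. Suppose that $\varphi$ extends to an isometric automorphism of
$\Omega$ lifting the $q$-th power map. Then the algebraic closure of $\sE$ in $\Omega$ is isomorphic
to $\sE^\sharp$ over $\sE$, compatibly with $\varphi$ and the absolute values.} Indeed, $\sE^\ur$
embeds in $\Omega$ by Hensel's lemma. The embedding commutes with $\varphi$ because it does so on
$\sE$ and on residue fields. It extends to $\sE^\sharp$ because $\varphi$ is bijective on $\Omega$.
By~(a), the field $\sE^\sharp$ is algebraic over $\sE$ and hence henselian. A finite extension of it
inside $\Omega$ has ramification index and residue degree $1$, and so is trivial, the valuation being
discrete and the characteristic zero.

\section{Background on equidistribution}

Let $f$ be a Frobenius lift. The only global input we need is the equidistribution of small points,
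at the single place we have fixed.

\subsection{The limit measure}

Let $W$ be an integral scheme which is finite and surjective over $X$. We do not assume that it is
geometrically irreducible. Let $W^\an$ be the Berkovich space of $W_{k_p}$. Its points are the pairs
consisting of a point of $W$ and an absolute value on the residue field extending that of $k$. It is
compact and metrizable, and each element of $W(\Qbar)$ defines a point of it.

Each of the finitely many absolute values $\xi$ on $k(W)$ extending $\xi_0$ is also a point of
$W^\an$. Let $n_\xi$ be the degree over $\sE$ of the corresponding completion, so that
$\sum_\xi n_\xi=[k(W):k(X)]$. If a sequence $w_\nu\in W(\Qbar)$ converges to $\xi$, then each
$h\in k(W)$ is defined at $w_\nu$ for large $\nu$, and $|h(w_\nu)|\to|h|_\xi$.

A sequence in $W(\Qbar)$ is \emph{generic} if every proper closed subset of $W$ contains only
finitely many of its terms. This holds if and only if its image in $X$ is generic.

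\begin{theorem*}[Yuan, Chambert-Loir]
Let $(w_\nu)$ be a generic sequence in $W(\Qbar)$ lying over preperiodic points of $f$. Then the
uniform probability measures on the $\Gal(\Qbar/k)$-orbits of the $w_\nu$ converge weakly on $W^\an$
to
	$$
	\mu=\frac{1}{[k(W):k(X)]}\sum_{\xi\mid\xi_0}n_\xi\,\delta_\xi.
	$$
\end{theorem*}

Let us explain how this follows from the published statements. Yuan~\cite{Yuan}, thm.\ 3.1, considers
a projective variety over a number field, with an ample line bundle carrying a semipositive adelic
metric, and a generic sequence whose heights tend to the height of the variety. He shows that, at
every place, the Galois orbits converge to the normalized measure attached to the metric. For a
metric given by a normal model, this measure is a sum of Dirac masses, one for each component of the
special fiber, with weight proportional to its multiplicity times its degree~\cite{CL}.

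We apply this to the normalization of $W$, regarded as a variety over its field of constants, at each
place above ours. We use the pull-back of the canonical metric of $f$ (Zhang~\cite{Zhang}), for which
$W$ and the $w_\nu$ all have height zero. Above our place, this metric is given by the pull-back of
$\sL$ to the normalization of $\sX$ in $k(W)$. The component corresponding to $\xi$ has multiplicity
equal to the ramification index of $\xi$ and degree proportional to the residue degree. The product
of these two numbers is $n_\xi$.

\begin{corollary}
\label{cor-mass}
With $(w_\nu)$ as above, let $S_\nu$ be a subset of the orbit of $w_\nu$ containing a proportion at
least $\delta$ of it. Let $\Xi$ be the set of those $\xi\mid\xi_0$ which are limits of points
$s_\nu\in S_\nu$, with $\nu$ running through some infinite set. Then
	$$
	[k(W):k(X)]\leq\delta^{-1}\sum_{\xi\in\Xi}n_\xi.
	$$
\end{corollary}

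\begin{proof}
The points $\xi\mid\xi_0$ outside $\Xi$ have an open neighborhood $U$ that misses $S_\nu$ for all
large $\nu$. Weak convergence then gives $\mu(U)\leq 1-\delta$, and so $\mu(\Xi)\geq\delta$.
\end{proof}

\section{Statement of the theorem}
\label{sec-statement}

Let $f$ be an endomorphism of $X$ some iterate of which is a Frobenius lift. We call a cover
$\pi\colon W\to X_{\Qbar}$ \emph{dynamical} if there is an endomorphism $g$ of $W$ such that
$\pi\circ g=f^r\circ\pi$ for some $r\geq 1$. For example, each iterate $f^m\colon X\to X$ is a
dynamical cover.

Let $K(k)$ be the field of algebraic numbers all of whose conjugates over $k$ lie in $k_p$. Thus
$\Gal(\Qbar/K(k))$ is the closed normal subgroup of $\Gal(\Qbar/k)$ generated by $D$. For $s\geq 1$,
let $\Lambda(k,s)$ be the largest Galois extension of $K(k)$ whose group is nilpotent of class at
most $s$. It is Galois over $k$, and it increases with $k$ and $s$. We call a subfield of $\Qbar$
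\emph{admissible} if it is contained in $\Lambda(k',s)$ for some number field $k'$ and some $s$.
Examples are the maximal abelian extension of a number field and, more generally, that of any field
with bounded local degrees above $p$.

\begin{theorem*}
Let $\pi\colon Y\to X$ be a cover defined over $k$.

\textup{(1)} The following are equivalent:
\begin{enumerate}
\item[(a)] $Y$ is dominated by a dynamical cover;
\item[(b)] for some admissible field $\Lambda\supset k$, every periodic point of $f$ lifts to
$Y(\Lambda)$;
\item[(c)] for some admissible field $\Lambda\supset k$, the points of $Y(\Lambda)$ lying over
periodic points are Zariski dense.
\end{enumerate}

\textup{(2)} The following are equivalent:
\begin{enumerate}
\item[(a)] $\Qbar(Y)\otimes_{\Qbar(X)}\Qbar(W)$ is a field for every dynamical cover $W$;
\item[(b)] for every admissible field $\Lambda\supset k$, the group $\Gal(\Qbar/\Lambda(x))$ acts
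transitively on $\pi^{-1}(x)$ for all periodic points $x$ outside a proper closed subset of $X$.
\end{enumerate}
\end{theorem*}

In part~(1), (b) implies (c) because periodic points are dense. We show that (a) implies (b) in
section~\ref{sec-sufficiency}, and that (c) implies (a) in section~\ref{sec-necessity}. In these
arguments we are free to enlarge $k$ and to replace $f$ by an iterate. Part~(2) is a formal
consequence of part~(1), as we now explain.

\subsection{Decomposition groups}
\label{subsec-decomposition}

Let $Z$ be a Galois cover with group $G$, and let $\Lambda$ be an admissible field. By part~(1) for
the trivial cover, we may enlarge $\Lambda$ so that all periodic points are defined over it. We may
also assume that $Z$ and its automorphisms are. Let $x$ be a periodic point over which $Z$ is \'etale,
and let $z\in Z(\Qbar)$ lie over $x$. Its decomposition group $H$ consists of the elements of $G$ that
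take $z$ to one of its conjugates over $\Lambda$. The image of $z$ in $Z/H$ is then defined over
$\Lambda$. Since $G$ has finitely many subgroups, part~(1) gives the following:

\emph{For all periodic $x$ outside a proper closed subset of $X$, and all $z$ over $x$, the cover
$Z/H$ is dominated by a dynamical cover.}

Take $Z$ to be the Galois closure of $Y$, and write $Y=Z/G_1$. Under (2a), it follows that
$\Qbar(Y)\otimes_{\Qbar(X)}\Qbar(Z/H)$ is a field. This means that $H$ is transitive on $G/G_1$, and
so $\Gal(\Qbar/\Lambda)$ is transitive on $\pi^{-1}(x)$. Thus (2b) holds.

Conversely, suppose (2a) fails for $W$. Then over some dense open subset $U\subset W$, the scheme
$Y\times_XW$ is the disjoint union of two parts, each surjecting onto $U$. Choose an admissible field
$\Lambda$ over which these are defined and such that every periodic point lifts to $W(\Lambda)$. Then
the fiber of $Y$ over the image of any point of $U(\Lambda)$ is not a single orbit. So (2b) fails.

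\section{Sufficiency}
\label{sec-sufficiency}

Let $\pi\colon W\to X$ be a dynamical cover of degree $n$. We show here that all periodic points lift
to $W$ over one admissible field. We may assume that $W$ and $g$ are defined over $k$, that
$\pi\circ g=f\circ\pi$, and that $(k,f)$ is normalized.

The set $\Per(g)\subset W(\Qbar)$ is Galois stable, and $g$ acts bijectively on it. It maps onto
$\Per(f)$, because the fiber over a periodic point is a finite set which some iterate of $g$ maps into
itself.

Let $\mathscr{W}\subset D$ be the Weil group, with its degree map to $\bZ$. By
lemma~\ref{lem-periodic}, the action of $\mathscr{W}$ on $\Per(g)$ defined by
	$$
	\tau * w=g^{-\deg\tau}(\tau(w))
	$$
preserves each fiber of $\pi$. The kernel of its action on a fiber is an open subgroup of index at
most $n!$. There are only finitely many such subgroups, since $k_p$ has only finitely many extensions
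of a given degree. Hence the Weil group of some finite extension of $k_p$ acts trivially. After
enlarging $k$ and replacing $f$ and $g$ by the corresponding iterates, $I$ therefore fixes $\Per(g)$
pointwise and a Frobenius element acts on it as $g$.

But $g$ commutes with all of $\Gal(\Qbar/k)$. So the image of $D$ in $\Gal(k(\Per(g))/k)$ is central,
and it is therefore also the image of $\Gal(\Qbar/K(k))$. We conclude that
$\Per(g)\subset W(\Lambda(k,1))$.

\section{Necessity}
\label{sec-necessity}

Let $\pi\colon Y\to X$ have degree $n$, let $(k,f)$ be normalized, and let $\Sigma$ be the set of
points of $Y(\Lambda(k,s))$ lying over periodic points. It is stable under $\Gal(\Qbar/k)$. Suppose it
is Zariski dense. We will construct a dynamical cover from the Zariski closure of the sequences
$(y,\sigma y,\sigma^2y,\dots)$, where $\sigma$ is a Frobenius element. The endomorphism will be the
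shift, and the main task is to show that this closure has finite degree over $X$.

\subsection{Removing the ramification}

Since $D\subset\Gal(\Qbar/K(k))$, the group $D$ acts on $\Sigma$ through a nilpotent quotient
$\bar{D}$. Now $D$ is topologically finitely generated (\cite{NSW}, thm.\ 7.4.1). So $\bar{D}$ has a
finite filtration with procyclic quotients, and the image $\bar{I}$ of $I$ is also topologically
finitely generated. In particular, $\bar{I}$ has only finitely many open subgroups of index at most
$n$.

The stabilizer in $\bar{I}$ of any point of $\Sigma$ is such a subgroup, because $I$ fixes the
periodic points. Hence an open subgroup of $I$ fixes $\Sigma$ pointwise. We keep the set $\Sigma$, but
enlarge $k$ and replace $f$ by an iterate, so that $(k,f)$ is still normalized and
	$$
	\Sigma\subset Y(k_p^\ur)\cap Y(\Lambda(k,s)).
	$$

\subsection{Frobenius sequences}
\label{subsec-sequences}

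Fix a Frobenius element $\sigma\in D$. For $y\in\Sigma$ and $j\geq 0$, put
	$$
	y^{[j]}=(y,\sigma y,\dots,\sigma^jy)\in Y^{j+1}(\Qbar).
	$$
We call such a tuple a \emph{Frobenius sequence}. Because $\sigma$ is not central, a Galois conjugate
of a Frobenius sequence need not be one. This is where nilpotence comes in.

Put $B=(n!)^s$. We claim that \emph{every Galois orbit in $\Sigma$ contains a point $y$ such that, for
all $j$, a proportion at least $1/B$ of the conjugates of $y^{[j]}$ are Frobenius sequences.}

Take any $y\in\Sigma$. For $\tau\in\Gal(\Qbar/k)$, put $\sigma_\tau=\tau^{-1}\sigma\tau$. Both $\sigma$
and $\sigma_\tau$ act on $\Per(f)$ as $f$, and both define elements of the group
$\Gal(\Lambda(k,s)/K(k))$, which has class at most $s$. In this group, the Hall--Petrescu formula
(\cite{DDMS}, appendix~A) gives
	$$
	\sigma^{-i}\sigma_\tau^{\,i}=b_1^{\binom{i}{1}}b_2^{\binom{i}{2}}\cdots b_s^{\binom{i}{s}}
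	\qquad\text{for all } i\geq 0,
	$$
where $b_1=\sigma^{-1}\sigma_\tau$, and $b_2,\dots,b_s$ are independent of $i$ and lie in the
commutator subgroup of the group generated by $\sigma$ and $\sigma_\tau$. Each $b_l$ therefore fixes
$\pi(y)$, and so permutes the at most $n$ points of $\Sigma$ above it. These $s$ permutations determine
the whole sequence $(\sigma_\tau^{\,i}y)_{i\geq0}$. Thus at most $B$ different sequences occur as $\tau$
varies.

One of them, say the one attached to $\tau_0$, occurs on a set of $\tau$ of Haar measure at least
$1/B$. Replacing $y$ by $\tau_0y$, and $\tau$ by $\tau\tau_0^{-1}$, we may assume $\tau_0=1$. For $\tau$
in this set, we then have $\tau(y^{[j]})=(\tau y)^{[j]}$ for all $j$. This proves the claim.

\subsection{The tower}

Choose a generic sequence $(y_\nu)$ in $\Sigma$ consisting of points as in~\ref{subsec-sequences}. The
points $y_\nu^{[j]}$ lie on the $k$-scheme
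	$$
	Y_j=\{(y_0,\dots,y_j)\in Y^{j+1} : \pi(y_i)=f^i(\pi(y_0))\text{ for all }i\},
	$$
which is finite over $X$ by way of $\pi(y_0)$. After passing to a diagonal subsequence, we may assume
that for each $j$, all but finitely many of the $y_\nu^{[j]}$ lie on a single irreducible component
$W_j$ of $Y_j$. We give it the reduced structure. Then $W_j$ surjects onto $X$, and these points form a
generic sequence in it.

Dropping the last coordinate maps $W_{j+1}$ onto $W_j$. So we have a tower of finite extensions
	$$
	k(X)\subset k(Y)=k(W_0)\subset k(W_1)\subset k(W_2)\subset\cdots.
	$$

\begin{proposition}
\label{prop-bounded}
The degrees $[k(W_j):k(X)]$ are bounded.
\end{proposition}

\begin{proof}
There are at most $n$ embeddings $\eta\colon k(Y)\to\sE^\sharp$ over $k(X)$.
By~\ref{subsec-generic}(a), their images lie in a single $\varphi$-stable finite extension of $\sE$, of
degree $C$ say. Note that $C$ does not depend on $j$.

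Fix $j$, and apply corollary~\ref{cor-mass} to $W_j$, taking $S_\nu$ to be the set of conjugates of
$y_\nu^{[j]}$ which are Frobenius sequences. Let $\xi\in\Xi$. So $\xi$ is the limit of a sequence
$z_\nu^{[j]}$ with $z_\nu\in\Sigma$.

Choose a non-principal ultrafilter on the set of indices. Let $\Omega$ be the ring of bounded sequences
in $k_p^\ur$, modulo those that tend to zero along the ultrafilter. It is a complete discretely valued
field with uniformizer $\varpi$. Its residue field is an ultrapower of $\overline{\bF}_p$, and so is
algebraically closed. Applying $\sigma$ termwise gives an isometric automorphism $\varphi$ of $\Omega$
lifting the $q$-th power map. Evaluation at the points $z_\nu^{[j]}$ defines an embedding
	$$
	\iota\colon k(W_j)\longrightarrow\Omega
	$$
which induces the absolute value $\xi$.

Let $\eta_i\colon k(Y)\to\Omega$ be the composition of $\iota$ with pull-back along the $i$-th
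projection. For $h\in k(Y)$ we have $h(\sigma^iz_\nu)=\sigma^i(h(z_\nu))$, and so
$\eta_i=\varphi^i\circ\eta_0$. Similarly, since $\sigma$ acts as $f$ on the points $\pi(z_\nu)$, the
automorphism $\varphi$ restricts to $f^*$ on $k(X)$, and hence to the map $\varphi$
of~\ref{subsec-generic} on its closure $\sE$. By~\ref{subsec-generic}(b), we may therefore regard
$\eta_0$ as one of the embeddings $\eta$ above.

The point $(\eta,\varphi\eta,\dots,\varphi^j\eta)$ of $Y^{j+1}(\sE^\sharp)$ determines $\xi$. Thus
$\Xi$ has at most $n$ elements. This point is also defined over our extension of degree $C$, and so
$n_\xi\leq C$. Corollary~\ref{cor-mass} now gives $[k(W_j):k(X)]\leq BnC$.
\end{proof}

\subsection{The endomorphism}

By the proposition, we can choose $j$ such that $W_{j+1}\to W_j$ is birational. Dropping the
\emph{first} coordinate takes $y_\nu^{[j+1]}$ to $\sigma(y_\nu^{[j]})$, which lies on $W_j$ for large
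$\nu$ because $W_j$ is defined over $k$. So it defines a second map $W_{j+1}\to W_j$, and this one
covers $f$. We obtain a dominant rational map $g$ from $W_j$ to itself covering $f$.

The normalization $W$ of $W_j$ is the normalization of $X$ in $k(W_j)$, and so $g$ extends to a finite
surjective endomorphism of $W$. It permutes the components of $W_{\Qbar}$, and some iterate of it
preserves each of them. Any such component is a dynamical cover dominating $Y$. This completes the
proof of the theorem in section~\ref{sec-statement}.

\section{Dynamical covers}

To apply the theorem, we need to know that dynamical covers are scarce. Call a prime divisor of
$X_{\Qbar}$ \emph{critical} if $f$ is ramified along it, and \emph{postcritical} if it is the image of
a critical divisor under $f^m$ for some $m\geq1$.

\begin{lemma}
\label{lem-branch}
Every branch divisor of a dynamical cover is postcritical.
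\end{lemma}

\begin{proof}
We may assume that $\pi\circ g=f\circ\pi$ and that $f$ is a Frobenius lift. Suppose $\pi$ is ramified
along a prime divisor $E$ such that $\pi(E)$ is not postcritical. If $E'$ is a prime divisor with
$g^m(E')=E$, then $f^m$ is unramified along $\pi(E')$, and so the ramification indices satisfy
	$$
	e_\pi(E')=e_\pi(E)\,e_{g^m}(E').
	$$
Thus $(g^m)^*E$ is supported on the ramification divisor of $\pi$, with multiplicities at most
$\deg\pi$. Its degree with respect to $\pi^*\sL$ is therefore bounded in $m$. But by the projection
formula, this degree is $q^m$ times that of $E$, a contradiction.
\end{proof}

\begin{proposition}
\label{prop-criteria}
Let $X=\bP^N$. Then condition \textup{(2a)} of the theorem holds in each of the following cases:
\begin{enumerate}
\item[(i)] no branch divisor of $Y$ is postcritical;
\item[(ii)] $N=1$, and no branch point of $Y$ other than $\infty$ is postcritical;
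\item[(iii)] no critical divisor of $f$ is preperiodic, and the pull-back of $Y$ along $f^m$ is
geometrically irreducible for all $m$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W$ be a dynamical cover. In cases (i) and (ii), consider the largest cover dominated by both $W$
and the Galois closure of $Y$. By lemma~\ref{lem-branch} and purity of the branch locus, it is \'etale
over $\bP^N$ or over $\bA^1$, respectively. So it is trivial, and (2a) follows.

In case (iii), we may assume $\pi\circ g=f\circ\pi$. Write $M=\Qbar(W)$ and $\psi=g^*$. The subfields
$M_m=\Qbar(X)\cdot\psi^m(M)$ of $M$ decrease with $m$. So for some $m$ we have
$M_m=M_{m+1}=\Qbar(X)\cdot\psi(M_m)$. The cover defined by $M_m$ is then dynamical, and it is
birational to a component of its own pull-back along $f$. The second fact shows that $f$ maps its branch
divisors to branch divisors, so that they are preperiodic. The first shows that they are postcritical.
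By our hypothesis there are none, and so $M_m=\Qbar(X)$. In other words $\psi^m(M)\subset\Qbar(X)$,
which says that the cover $f^m$ dominates $W$. Since $Y$ stays irreducible on $f^m$, it does so on $W$.
\end{proof}

Case (ii) proves the first assertion of the theorem in section~\ref{sec-intro}, since $k(\Per(f))$ is
admissible by section~\ref{sec-sufficiency}.

\section{Preperiodic points}
\label{sec-preperiodic}

We now prove the second assertion of that theorem. So let $f(z)=z^q+c$ and $F$ be as in
section~\ref{sec-intro}, and let $\mathscr{G}$ be the grand orbit of $0$. Points of bounded preperiod
are handled by what we have already done. For large preperiod, we repeat the argument of
section~\ref{sec-necessity} with inertia in place of Frobenius.

\subsection{Bounded preperiod}

Fix $m$ and put $u=f^m(z)$. Let $M$ be the Galois closure over $\Qbar(u)$ of the extension of $\Qbar(z)$
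defined by $F$. Apply~\ref{subsec-decomposition} to $M$, with $\Lambda\supset k(\Per(f))$. Given $x$ with
$f^m(x)$ periodic, choose a point of this cover at which $z=x$, and let $H$ be its decomposition group.

With finitely many exceptions $x$, lemma~\ref{lem-branch} shows that the finite branch points of
$M^H/\Qbar(u)$ are postcritical. The finite branch points of $M^H(z)/\Qbar(z)$ then lie in $\mathscr{G}$,
whereas those of the splitting field of $F$ do not. Since $\bA^1$ is simply connected, $F$ is irreducible
over $M^H(z)$. But this is the fixed field of the decomposition group over $\Lambda(x)$. Hence $F(x,y)$ is
irreducible over $\Lambda(x)$, again with finitely many exceptions.

It remains to show that there are no exceptions of large preperiod.

\subsection{An Eisenstein polynomial}
\label{subsec-eisenstein}

Let $L$ be the largest extension of $\bQ$ unramified at $p$. It contains $\Per(f)$, by
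lemma~\ref{lem-periodic}. Let $x$ have preperiod $m+1$. Then $f^m(x)=\zeta a$, where $a$ is a non-zero
periodic point and $\zeta\neq1$ is a $q$-th root of unity. Note that $\zeta\in L(x)$.

Call $x$ \emph{good} if $|a|=1$. All finite periodic points are integral at $p$, and only one of them has
absolute value less than $1$. If $a$ is irrational, at least half of its conjugates are therefore units.
If $a$ is rational, it is a unit by the hypothesis of the theorem. So at least half of the conjugates of
$x$ over $\bQ$ are good.

Suppose $x$ is good. Put $E=\bQ_p^\ur(\zeta)$ and
	$$
	A(T)=f^m(T)-\zeta a.
	$$
Let $a'$ be the periodic point with $f^m(a')=a$. Then $A(T+a')$ is monic, its constant term is the
uniformizer $(1-\zeta)a$ of $E$, and its intermediate coefficients are divisible by $p$. So it is an
Eisenstein polynomial. Thus $A$ is irreducible over $E$, and the valuation ring of $E(x)$ is $O_E[x]$.

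By conjugation, $A$ is irreducible over $L(\zeta)$ whether $x$ is good or not. So for each root $x'$ of
$A$, there is a unique isomorphism $L(x)\to L(x')$ over $L(\zeta)$ taking $x$ to $x'$.

\begin{proposition}
\label{prop-deep}
Let $P\in\bZ[z,y]$ be irreducible and monic in $y$. Suppose that its absolutely irreducible factors have
degree at least $2$ in $y$ and have no branch point in $\mathscr{G}$. Then $P(x,y)$ has no root in $L(x)$
when the preperiod of $x$ is large enough.
\end{proposition}

\begin{proof}
Suppose there is such a root $y$ for a sequence of points $x$ with $m\to\infty$. Let $n$ be the degree of
$P$ in $y$. Fix $j\geq1$ and put $J=q^j$. For $m\geq j$, the roots $x=x_1,x_2,\dots,x_J$ of
$f^j(T)-f^j(x)$ are distinct roots of $A$. They satisfy
	$$
	|x_i-x|\leq\rho,\qquad\text{where }\rho=|p|^{1/J}<1,
	$$
since $(x_i-x)^J\equiv f^j(x_i)-f^j(x)\bmod p$. Let $y_i\in L(x_i)$ be the image of $y$ under the
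isomorphism above.

The tuple $w=(x_i,y_i)_i$ lies on the curve over $\bQ$ defined by the equations $P(x_i,y_i)=0$ and
$f^j(x_i)=f^j(x_1)$, which is finite over the $x_1$-line. After passing to a subsequence, the points $w$
form a generic sequence on one irreducible component. Let $W$ be its smooth projective model. We write
$\mathbf{x}_i,\mathbf{y}_i\in\bQ(W)$ for the coordinate functions and put
$V=\bQ(\mathbf{x}_1,\dots,\mathbf{x}_J,\mathbf{y}_1)$. We first show that
\begin{equation}
	\label{eq-two}
	[\bQ(W):V]\leq2.
\end{equation}

Since $L$ is Galois over $\bQ$, every conjugate of $w$ is a tuple of the same kind. Apply
corollary~\ref{cor-mass} with $\delta=1/2$ to the conjugates whose first entry is good. Let $\xi\in\Xi$,
and change notation so that our tuples $w$ are good and converge to $\xi$.

By~\ref{subsec-eisenstein}, we can write $y=R(x)$ with $R\in O_E[T]$. Then $y_i=R(x_i)$ for all $i$, and
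$A$ divides $P(T,R(T))$ in $O_E[T]$. Write $R(x+t)=\sum_lr_lt^l$, so that $|r_l|\leq1$. Now $A(x)=0$, and
the derivative of $A$ is divisible by $q^m$. So for each fixed $l$, the coefficient of $t^l$ in $A(x+t)$
tends to zero as $m\to\infty$. The same is then true of the coefficient of $t^l$ in $P(x+t,R(x+t))$. For
$l\geq1$, this coefficient has the form
	$$
	\frac{\partial P}{\partial y}(x,y)\,r_l+Q_l(x,r_0,\dots,r_{l-1}),
	$$
where $Q_l$ is a polynomial over $\bZ$ depending only on $P$ and $l$.

The functions $h_l=\frac{1}{l!}\,d^l\mathbf{y}_1/d\mathbf{x}_1^l\in V$ make the same expressions vanish
identically. Also $|\partial P/\partial y\,(x,y)|$ has a non-zero limit, because $w\to\xi$. So by induction
on $l$, we have $r_l-h_l(w)\to0$. We also have $|y_i-\sum_{l<e}r_l(x_i-x)^l|\leq\rho^e$ for each $e$.
Passing to the limit, we obtain
	$$
	\Big|\,\mathbf{y}_i-\sum_{l<e}h_l\,(\mathbf{x}_i-\mathbf{x}_1)^l\,\Big|_\xi\leq\rho^e.
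	$$
Thus each $\mathbf{y}_i$ is the $\xi$-adic limit of a sequence in $V$ that does not depend on $\xi$. It
follows that $V$ is dense in $\bQ(W)$, and that $\xi$ is determined by its restriction to $V$. Therefore
$\sum_{\xi\in\Xi}n_\xi\leq[V:\bQ(\mathbf{x}_1)]$, and corollary~\ref{cor-mass} gives~(\ref{eq-two}).

Now work in an algebraic closure of $\bQ(W)$, and put $M=\Qbar(\mathbf{x}_1,\dots,\mathbf{x}_J)$. This is
the splitting field of $f^j(T)-f^j(\mathbf{x}_1)$ over $\Qbar(f^j(\mathbf{x}_1))$. By~(\ref{eq-two}), the
field $M(\mathbf{y}_1,\dots,\mathbf{y}_J)$ has degree at most $2n$ over $M$. So there are at most $2^{2n}$
different fields among the $M(\mathbf{y}_i)$.

Let $S\subset\Qbar$ be the finite set of branch points of the factors of $P$, and fix $i$. The extension
$\Qbar(\mathbf{x}_i,\mathbf{y}_i)/\Qbar(\mathbf{x}_i)$ is non-trivial, so it is ramified at some place where
$\mathbf{x}_i$ takes a finite value $b\in S$. Extend this place to $M(\mathbf{y}_1,\dots,\mathbf{y}_J)$.
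Since $b\notin\mathscr{G}$, the polynomial $f^j(T)-f^j(b)$ has simple roots. So at this place the functions
$\mathbf{x}_1,\dots,\mathbf{x}_J$ take distinct finite values, and $M$ is unramified over
$\Qbar(\mathbf{x}_i)$. Hence $M(\mathbf{y}_i)/M$ is ramified there. If $M(\mathbf{y}_l)=M(\mathbf{y}_i)$,
the value of $\mathbf{x}_l$ must therefore lie in $S$, and this can happen for at most $\#S$ indices $l$.

We conclude that $q^j\leq2^{2n}\,\#S$, which is false for large $j$.
\end{proof}

\subsection{Large preperiod}

Let $M$ now be the Galois closure over $\bQ(z)$ of the extension of $k(z)$ defined by $F$. Let $G$ be its
group, let $k_0\supset k$ be its field of constants, and put $G_0=\Gal(M/k_0(z))$. Since $\mathscr{G}$ is
Galois stable, $M$ has no branch point in $\mathscr{G}$.

For each subgroup $H\subset G$ not containing $G_0$, choose a generator of $M^H$ that is integral over
$\bZ[z]$. Its minimal polynomial $P_H$ satisfies the hypotheses of proposition~\ref{prop-deep}, since its
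absolutely irreducible factors have degree $[G_0:G_0\cap H]$. If $H$ is a decomposition group above $x$
over the field $L(x)$, then $P_H(x,y)$ has a root in $L(x)$. So when the preperiod of $x$ is large, every
such decomposition group contains $G_0$, and the decomposition group over $k_0L(x)$ equals $G_0$. This group
is transitive on the roots of $F$. Hence $F(x,y)$ is irreducible over $k_0L(x)$, which contains
$k(\Per(f),x)$. This completes the proof of the theorem in section~\ref{sec-intro}.

\section{Remarks and applications}

\subsection{}
\label{subsec-earlier}

Dvornicich and Zannier~\cite{DZ} showed that if $F(z^m,y)$ is irreducible over the cyclotomic closure of $k$
for all $m$, then so is $F(\zeta,y)$ for all but finitely many roots of unity $\zeta$. Zannier~\cite{Zannier}
gave a version for tori of any dimension and proposed an analogue for the torsion points of abelian varieties.
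The method of~\cite{DZ} rests on Loxton's theorem about sums of roots of unity. It has since been applied in
dynamics, for instance in~\cite{Ostafe} and~\cite{JXZ}, to the study of points defined over cyclotomic fields.

For $f(z)=z^p$, lemma~\ref{lem-branch} shows that the dynamical covers are the maps $z\mapsto z^m$. So (2a) is
the geometric form of the condition in~\cite{DZ}. Our theorem then extends their conclusion, for roots of unity
of order prime to $p$, from cyclotomic fields to all admissible ones. Case (iii) of
proposition~\ref{prop-criteria} is the corresponding pull-back condition for maps with no preperiodic critical
divisor. It is necessary as well as sufficient, since the $f^m$ are dynamical covers.

\subsection{}

The idea that a central Frobenius element gives one congruence valid at every place above $p$ is due to Amoroso
and Dvornicich~\cite{AD}. Amoroso, David and Zannier~\cite{ADZ} used it over fields of bounded local degree.
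Playing such local constraints against non-archimedean equidistribution is also a known way of bounding heights
from below; see Baker and Petsche~\cite{BP}. For lower bounds on canonical heights over abelian extensions, see
Ferraguti and Pagano~\cite{FP}. Here the heights are zero from the start, and what equidistribution bounds is
the degree of a field extension.

\subsection{}

Nilpotence of finite class cannot be weakened much. Let $(k,f)$ be normalized, with $X=\bP^1$, and take
$b\in k$ not postcritical. Then $y^2=z-b$ satisfies (2a), by proposition~\ref{prop-criteria}. On the other hand,
if $x$ is periodic, then $K(k)(x)$ is cyclic over $K(k)$, of degree equal to the period. So $\sqrt{x-b}$ always
lies in a metabelian extension of $K(k)$, and it lies in a Galois $2$-extension whenever the period is a power
of $2$. The theorem therefore fails for the maximal metabelian and the maximal pronilpotent extensions of $K(k)$.

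\subsection{}

The theorem gives open image results at points of unbounded degree. Let $f$ be as in section~\ref{sec-intro}.
Let $U$ be the complement in $\bA^1_k$ of a finite set containing no postcritical point, and consider an
$\ell$-adic local system on $U$. Let $\Lambda\supset k(\Per(f))$ be admissible, and let $G$ be the image of
$\pi_1(U_\Lambda)$. Then for all but finitely many periodic $x$, the image of $\Gal(\Qbar/\Lambda)$ acting on the
fiber at $x$ is all of $G$.

Indeed, the Frattini subgroup of $G$ is open, and so it is enough to check this in one finite quotient
(Serre~\cite{Serre}, section 10.6). There the image contains the geometric monodromy group, by
proposition~\ref{prop-criteria}(ii), and it surjects onto the quotient by that group because $x\in U(\Lambda)$.
This applies, for example, to the Legendre family of elliptic curves at the periodic points of $z^2+2$.

\subsection{What is not proved}
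\label{subsec-open}

If $z^q+c$ does have a non-zero periodic point in $p\bZ_{(p)}$, it has exactly one. The proof in
section~\ref{sec-preperiodic} then covers all preperiodic points whose orbit avoids it, but not the others. We
have not treated strictly preperiodic points in higher dimension, and we give no bound for the exceptional sets.
Finally, the question makes sense for any polarized endomorphism over a number field. Our argument needs a Galois
automorphism that acts on the periodic points as an iterate of the map, and it says nothing when no iterate lifts
Frobenius.

\end{document}
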